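\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools,stmaryrd,booktabs}

\newcommand{\Semi}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\Trop}{\mathbb{T}}
\newcommand{\Vit}{\mathbb{V}}
\newcommand{\Lukas}{\mathbb{L}}
\newcommand{\Sorb}{\mathbb{S}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\AG}{\mathit{AG}}
\newcommand{\WG}{\mathit{WG}}
\newcommand{\TG}{\mathit{TG}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\phi}{\varphi}

\title{Sound and Complete Model Comparison Games for All Semirings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
In semiring semantics, first-order formulae take values in a commutative semiring, and two interpretations are $m$-equivalent if they agree on all formulae of quantifier rank at most $m$. Brinke, Grädel and Mrkonjić characterised $m$-equivalence by games on lattice semirings and on $\N$ and $\N[X]$, and asked for games that are sound and complete on further semirings, or on all of them.

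We give such a game for every naturally ordered commutative semiring. Spoiler opens by labelling a game tree with multisets of literals. For universes of size $n$, trees with at most $n^{n^{m-1}}$ forth moves and $n^m$ back moves per node suffice. For fixed $m$, the first bound is optimal up to a constant factor in the exponent. On all idempotent semirings, the tree of the classical Ehrenfeucht--Fraïssé game suffices. On the tropical and Viterbi semirings the labelling can be dispensed with as well, if Duplicator may answer with fractional pebbles.

As a consequence, $m$-equivalence of finite interpretations is decidable on the standard provenance semirings, and decidable in polynomial time on the tropical semiring for fixed $m$ and vocabulary. In contrast, there is a computable semiring on which $1$-equivalence is undecidable, so no finite, effectively given game works on all semirings.
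\end{abstract}

\section{Introduction}

\emph{Semiring provenance} annotates the facts of a database with elements of a commutative semiring, and evaluates queries by adding the values of alternatives and multiplying the values of facts that are used together \cite{GKT07}. Grädel and Tannen extended this to full first-order logic \cite{GT17}. In the resulting \emph{semiring semantics}, the value of a sentence may be a cost, a confidence score, a number of proofs, or a polynomial that records which facts these proofs use. Its model theory has been studied with respect to isomorphism \cite{GM21}, locality \cite{BGN23} and preservation theorems \cite{BDGP26}, and the answers typically depend on the semiring.

This paper concerns the relation $\equiv_m$ of agreement on all formulae of quantifier rank at most $m$. Classically, it is captured by the $m$-move Ehrenfeucht--Fraïssé game $G_m$ (see \cite{EF99}). Following Brinke, Grädel and Mrkonjić \cite{BGM24}, we call a game \emph{sound} for $\equiv_m$ on a semiring if a win for Duplicator implies $m$-equivalence, and \emph{complete} if the converse holds. They showed that the games $G_m$ have both properties only on the Boolean semiring, and that bijection games have both on $\N$ and $\N[X]$. They then introduced \emph{homomorphism games}, in which Spoiler first selects a homomorphism into the Boolean semiring, and proved them sound and complete on lattice semirings. As they observed, no other semirings have enough such homomorphisms. This leaves out the tropical, Viterbi and Łukasiewicz semirings and most provenance semirings. They asked whether there are sound and complete games for more semirings, or for all. We are not aware of subsequent progress on this question.

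The question needs some care. The game $G_m(\mathfrak A,\mathfrak B)$ is the evaluation game on $\mathfrak B$ of one characteristic sentence of $\mathfrak A$. In a homomorphism game, Spoiler's opening move selects one member of a family of such sentences. If he could select an arbitrary sentence, soundness and completeness would hold for trivial reasons. The issue is therefore how far the opening move can be restricted. We let it consist of a game tree, called an \emph{arena}, whose nodes are labelled by multisets of literals, and we determine how large this tree has to be.

\begin{theorem}\label{thm:main}
Let $n$ be the maximum of the sizes of two finite semiring interpretations.
\begin{bracketenumerate}
\item On every semiring, the \emph{arena game} $\AG_m$ is sound and complete for $\equiv_m$. It only uses arenas with at most $n^{n^{m-1}}$ forth moves and $n^m$ back moves per node.
\item For each fixed $m\ge2$, there are semirings and interpretations for which $2^{\Omega(n^{m-1}\log n)}$ forth moves at some node are necessary.
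\item On every idempotent semiring, the \emph{weighted game} $\WG_m$ is sound and complete for $\equiv_m$. Its arena is that of $G_m$.
\item On the tropical and Viterbi semirings, the \emph{transport game} $\TG_m$ is sound and complete for $\equiv_m$. In this game, Spoiler chooses no labels.
\end{bracketenumerate}
\end{theorem}

The arena game is also sound and complete for infinite interpretations, where the arenas are finite but not bounded in size. Part (3) extends to infinite interpretations under an infinite distributive law. In particular, it covers finite lattice semirings with arbitrary universes and arbitrary lattice semirings with finite universes. \Cref{fig:summary} compares the games.

\begin{figure}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Semirings & Game & Opening move, besides a direction & Source\\
\midrule
$\N$, $\N[X]$ & bijection game & none & \cite{BGM24}\\
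lattice semirings & homomorphism game & a homomorphism into $\Bool$ & \cite{BGM24}\\
\midrule
$\Trop\cong\Vit$ & transport game & none & \Cref{thm:trop}\\
all idempotent & weighted game & labels on the classical arena, a threshold & \Cref{thm:idem}\\
all & arena game & a labelled arena of bounded size, a stake & \Cref{thm:all}\\
\bottomrule
\end{tabular}
\caption{Sound and complete games for $m$-equivalence of finite interpretations.}
\label{fig:summary}
\end{figure}

Even on a fixed finite universe, there are in general infinitely many inequivalent formulae of a given rank. \Cref{thm:main} reduces them to finitely many shapes, in which only the multiplicities of the literals vary. This yields decision procedures for $\equiv_m$ on $\Bool[X]$, $\Sorb[X]$, $\Sorb^\infty[X]$, $\N^\infty$ and $\Trop$ (\Cref{cor:lp,cor:dec}). An infinite choice cannot be avoided altogether, since $\equiv_1$ is undecidable on some computable semiring (\Cref{thm:undec}).

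Several ingredients come from earlier work. The value of an arena is a semiring valuation of a game, and its expansion as a sum over strategies is due to Grädel and Tannen \cite{GT20}. Comparing structures by their values on tree-like test objects is the theme of Lovász-type theorems \cite{DJR21}. The usual tool there is inclusion--exclusion, for which we need a substitute without subtraction or cancellation. Our treatment of the tropical semiring adapts the duality behind fractional homomorphisms of valued structures \cite{TZ12,CRZ18,BB22}, which concerns conjunctive queries, to bounded quantifier rank and both quantifiers. The resulting linear program is a version of the sequence form of a game \cite{KMS94}.

\section{Semiring semantics}

We use the conventions of \cite{BGM24}. A \emph{semiring} $\Semi=(S,+,\cdot,0,1)$ is commutative, satisfies $0\ne1$, and is \emph{naturally ordered}: the relation $s\le t:\Leftrightarrow\exists r\,(s+r=t)$ is a partial order. Both operations are monotone in this order. If $\Semi$ is \emph{idempotent}, that is, $s+s=s$ for all $s$, then sums are least upper bounds.

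Besides $\N$, $\N[X]$ and $\N^\infty=\N\cup\{\infty\}$, in which $0\cdot\infty=0$, we refer to the following semirings, all of which are idempotent.
\begin{itemize}
\item \emph{Lattice semirings} are bounded distributive lattices with join and meet.
\item The \emph{tropical semiring} is $\Trop=([0,\infty],\min,+,\infty,0)$. It is isomorphic to the \emph{Viterbi semiring} $\Vit=([0,1],\max,\cdot,0,1)$. The \emph{Łukasiewicz semiring} $\Lukas$ is isomorphic to the quotient of $\Trop$ that identifies all values in $[1,\infty]$.
\item The elements of $\Bool[X]$ are finite sets of monomials. In $\Sorb[X]$, a monomial is absorbed by its divisors, and $\Sorb^\infty[X]$ also admits the exponent $\infty$.
\end{itemize}

Fix a finite relational vocabulary. An \emph{$\Semi$-interpretation} $\pi$ over a non-empty universe $C$ assigns a value in $S$ to every atom $R\bar c$ and every negated atom $\neg R\bar c$. It is \emph{model-defining} if exactly one value in each such pair is $0$. Our games do not require this, but all our counterexamples are model-defining. We also count equalities, inequalities and the constants true and false as \emph{literals}. They receive their truth values $1$ or $0$.

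Formulae are in negation normal form. The value $\pi\sem{\phi(\bar c)}$ is obtained by reading $\lor$ and $\exists$ as sums, and $\land$ and $\forall$ as products. For a finite multiset $M$ of literals, $\pi\sem{M(\bar c)}$ is the product of their values. If $C$ is infinite, we assume that sum and product over $C$ are monotone monoid homomorphisms $(S^C,+)\to(S,+)$ and $(S^C,\cdot)\to(S,\cdot)$.

\begin{definition}
Let $\pi_A,\pi_B$ be $\Semi$-interpretations with universes $A,B$, and let $\bar a\in A^k$ and $\bar b\in B^k$. We write $(\pi_A,\bar a)\preceq_m(\pi_B,\bar b)$ if $\pi_A\sem{\phi(\bar a)}\le\pi_B\sem{\phi(\bar b)}$ for all $\phi(x_1,\dots,x_k)$ of quantifier rank at most $m$. We write $(\pi_A,\bar a)\equiv_m(\pi_B,\bar b)$ if equality holds for all these formulae.
\end{definition}

\section{Games on arbitrary semirings}\label{sec:all}

\subsection{Arenas and characteristic formulae}

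An arena takes the place of one of the two structures in an Ehrenfeucht--Fraïssé game. In a forth move, Spoiler moves in the arena and is answered by an element. In a back move, he picks an element and is answered in the arena.

\begin{definition}[Arena]
An \emph{arena} $T$ of depth $m$ over $k$ variables is a rooted tree whose nodes lie on levels $0,\dots,m$. Nodes on level $m$ are \emph{terminal}. The children of any other node $v$ are divided into a set $I_v$ of \emph{forth children} and a set $J_v$ of \emph{back children}, either of which may be empty. Each node $v$ on level $d$ is labelled by a finite multiset $M_v$ of literals in $x_1,\dots,x_{k+d}$.

A finite arena is an \emph{$n$-arena} if $|I_v|\le n^{n^d}$ and $|J_v|\le n^{d+1}$ for every non-terminal node $v$ on level $d$. For infinite $n$, every finite arena is an $n$-arena.
\end{definition}

Let $\pi$ have universe $C$. A \emph{position} is a pair $(v,\bar c)$ with $v$ on some level $d$ and $\bar c\in C^{k+d}$. Its value is $\pi\sem{M_v(\bar c)}$ if $v$ is terminal, and otherwise
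\begin{equation}\label{eq:val}
\val_\pi(v,\bar c)=\pi\sem{M_v(\bar c)}\cdot\prod_{i\in I_v}\sum_{c\in C}\val_\pi(i,\bar cc)\cdot\prod_{c\in C}\sum_{j\in J_v}\val_\pi(j,\bar cc).
\end{equation}
We write $\val_\pi(T,\bar c)$ for the value at the root. For finite $T$, this is the value of a \emph{characteristic formula} $\chi_T$ of rank at most $m$. It is defined by $\chi_v=\bigwedge M_v$ at terminal nodes and by
\[
\chi_v=\bigwedge M_v\ \land\ \bigwedge_{i\in I_v}\exists x_{k+d+1}\,\chi_i\ \land\ \forall x_{k+d+1}\bigvee_{j\in J_v}\chi_j
\]
at all other nodes.

Let $\mathbf 1_m$ be the path of $m$ back moves with empty labels. Its value is $1$. The \emph{product} $T\otimes T'$ of two finite arenas of depth $m$ has as root label the multiset union of the two root labels. Its forth subtrees are those of $T$ together with those of $T'$. Its back subtrees are the products $T_j\otimes T'_{j'}$, for all back subtrees $T_j$ of $T$ and $T'_{j'}$ of $T'$. By induction and distributivity,
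\[
\val_\pi(T\otimes T',\bar c)=\val_\pi(T,\bar c)\cdot\val_\pi(T',\bar c).
\]

\begin{lemma}\label{lem:nf}
For every $\phi(x_1,\dots,x_k)$ of rank at most $m$, there are finite arenas $T_1,\dots,T_r$ of depth $m$ such that $\pi\sem{\phi(\bar c)}=\sum_\ell\val_\pi(T_\ell,\bar c)$ for all $\pi$ and $\bar c$.
\end{lemma}
\begin{proof}
For a literal, label the root of $\mathbf 1_m$ with it. For a disjunction, concatenate the two lists of arenas. For a conjunction, take all pairwise products. Now let $T_1,\dots,T_r$ be arenas of depth $m-1$ for $\psi$. For $\exists y\,\psi$, take for each $\ell$ an unlabelled root with one forth subtree $T_\ell$ and one back subtree $\mathbf 1_{m-1}$. For $\forall y\,\psi$, take an unlabelled root with back subtrees $T_1,\dots,T_r$ and no forth subtree.
\end{proof}

A \emph{strategy} $\sigma$ for $T$ on $\pi$ from $\bar c$ \emph{reaches} the root position with tuple $\bar c$. At each non-terminal position $(v,\bar e)$ that it reaches, it makes a \emph{choice} $(f,g)$ of maps $f\colon I_v\to C$ and $g\colon C\to J_v$. It then also reaches $(i,\bar ef(i))$ for all $i\in I_v$ and $(g(c),\bar ec)$ for all $c\in C$. Its \emph{weight} $\wt(\sigma)$ is the product of $\pi\sem{M_v(\bar e)}$ over all reached positions. For finite $T$ and $C$, multiplying out turns \eqref{eq:val} into
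\begin{equation}\label{eq:choice}
\val_\pi(v,\bar e)=\pi\sem{M_v(\bar e)}\cdot\sum_{(f,g)}\ \prod_{i\in I_v}\val_\pi(i,\bar ef(i))\prod_{c\in C}\val_\pi(g(c),\bar ec),
\end{equation}
and hence, by induction,
\begin{equation}\label{eq:strat}
\val_\pi(T,\bar c)=\sum_\sigma\wt(\sigma).
\end{equation}
The same induction shows the following. If at one node $v$ we restrict the sum in \eqref{eq:choice} to a given set of choices, then the value at the root becomes the total weight of the strategies that make only such choices at $v$.

\subsection{Soundness and completeness of the arena game}

To \emph{defend a stake} $s\in S$ at a position $(v,\bar c)$, a player proceeds as follows. If $v$ is terminal, the defender wins if, and only if, $s\le\pi\sem{M_v(\bar c)}$. Otherwise, the defender must name stakes $s_{u,c}$, for all children $u$ of $v$ and all $c\in C$, such that
\[
s\le\pi\sem{M_v(\bar c)}\cdot\prod_{i\in I_v}\sum_{c\in C}s_{i,c}\cdot\prod_{c\in C}\sum_{j\in J_v}s_{j,c}.
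\]
The opponent picks a pair $(u,c)$, and $s_{u,c}$ has to be defended at $(u,\bar cc)$. A player who cannot move loses.

\begin{definition}[Arena game]
Let $n=\max(|A|,|B|)$. In $\AG_m(\pi_A,\bar a,\pi_B,\bar b)$, Spoiler chooses an $n$-arena of depth $m$, a stake $s$, and one of the two pointed interpretations. Duplicator decides whether Spoiler has to defend $s$ at the root in the chosen interpretation, or whether she defends $s$ at the root in the other one.
\end{definition}

\begin{theorem}\label{thm:all}
Let $\Semi$ be any semiring, let $\pi_A,\pi_B$ be $\Semi$-interpretations with $\bar a\in A^k$ and $\bar b\in B^k$, and let $n=\max(|A|,|B|)$. For every $m\in\N$, the following are equivalent:
\begin{bracketenumerate}
\item Duplicator wins $\AG_m(\pi_A,\bar a,\pi_B,\bar b)$;
\item $\pi_A\sem{\chi_T(\bar a)}=\pi_B\sem{\chi_T(\bar b)}$ for every $n$-arena $T$ of depth $m$;
\item $(\pi_A,\bar a)\equiv_m(\pi_B,\bar b)$.
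\end{bracketenumerate}
\end{theorem}

The substance of the theorem is the bound on the arenas for finite $n$. To prove it, we cover the strategies for a wide arena by those for narrower ones. These sets overlap, and we cannot subtract the overlaps. The next lemma shows that we do not have to. For a finite set $X$ of weighted objects, $\wt(X)$ denotes the sum of their weights.

\begin{lemma}\label{lem:union}
Let $X_1,\dots,X_r$ and $X'_1,\dots,X'_r$ be finite sets of objects with weights in a commutative monoid. If $\wt(\bigcap_{i\in K}X_i)=\wt(\bigcap_{i\in K}X'_i)$ for all non-empty $K\subseteq\{1,\dots,r\}$, then $\wt(\bigcup_iX_i)=\wt(\bigcup_iX'_i)$.
\end{lemma}
\begin{proof}
For two pairs of sets $X,Y$ and $X',Y'$, we use the hypotheses on $Y$, $X\cap Y$ and $X$ in this order:
\begin{align*}
\wt(X\cup Y)&=\wt(X\setminus Y)+\wt(Y')\\
&=\wt(X\setminus Y)+\wt(X'\cap Y')+\wt(Y'\setminus X')\\
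&=\wt(X\setminus Y)+\wt(X\cap Y)+\wt(Y'\setminus X')\\
&=\wt(X')+\wt(Y'\setminus X')=\wt(X'\cup Y').
\end{align*}
For larger $r$, apply this to $X=X_1\cup\dots\cup X_{r-1}$ and $Y=X_r$. The induction hypothesis covers both $X$ and $X\cap Y=\bigcup_{i<r}(X_i\cap X_r)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:all}]
The defender of $s$ at $(v,\bar c)$ wins if $s\le\val_\pi(v,\bar c)$, by always naming the true values. If $s\not\le\val_\pi(v,\bar c)$, then by monotonicity every legal move contains a stake $s_{u,c}\not\le\val_\pi(u,\bar cc)$, so the opponent wins by induction. Hence Duplicator wins $\AG_m$ exactly if, for each $n$-arena, its two values have the same lower bounds. This proves $(1)\Leftrightarrow(2)$, and $(3)\Rightarrow(2)$ is immediate.

Assume (2). By \Cref{lem:nf}, it suffices to show $\val_{\pi_A}(T,\bar a)=\val_{\pi_B}(T,\bar b)$ for every finite arena $T$ of depth $m$. For infinite $n$ there is nothing to prove, so let $n$ be finite. We use induction on the vector $(p_1,\dots,p_m)$, where $p_d$ is the number of nodes of $T$ on level $d$, in the lexicographic order. If $T$ is an $n$-arena, we are done. Otherwise, some node $v$ on a level $d<m$ has too many children. Note that a strategy reaches at most $n^d$ positions with node $v$, on either interpretation.

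\emph{Case 1: $|J_v|>n^{d+1}$.} For $j\in J_v$, let $X_j$ be the set of strategies on $\pi_A$ that never use $j$. Define $X'_j$ in the same way on $\pi_B$. A strategy uses at most $n^d\cdot n$ back children of $v$, so these sets cover all strategies on both sides. For non-empty $K\subseteq J_v$, the weights of $\bigcap_{j\in K}X_j$ and $\bigcap_{j\in K}X'_j$ are the two values of the arena obtained by deleting the subtrees at the nodes in $K$.

\emph{Case 2: $|I_v|>n^{n^d}$.} For distinct $i,i'\in I_v$, let $X_{i,i'}$ be the set of strategies on $\pi_A$ all of whose choices $(f,g)$ at $v$ satisfy $f(i)=f(i')$. Define $X'_{i,i'}$ in the same way on $\pi_B$. A strategy associates with each $i\in I_v$ a function from the reached positions with node $v$ to the universe. There are at most $n^{n^d}$ such functions, so these sets again cover all strategies.

An intersection of some of these sets requires each $f$ to be constant on the classes of an equivalence relation on $I_v$ other than equality. The sum of $\prod_i\val(i,\bar ef(i))$ over all such $f$ is
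\[
\prod_{\text{classes }K}\ \sum_{c}\ \prod_{i\in K}\val(i,\bar ec).
\]
So the weights of corresponding intersections are the two values of the arena in which the subtrees of each class $K$ are replaced by their product.

In both cases, the new arena has the same nodes as $T$ up to level $d$, and fewer nodes on level $d+1$. By induction, corresponding intersections have equal weight. \Cref{lem:union} and \eqref{eq:strat} now give $\val_{\pi_A}(T,\bar a)=\val_{\pi_B}(T,\bar b)$.
\end{proof}

The equivalence of (2) and (3) does not use the natural order, so for finite interpretations it also holds over commutative rings.

\section{Games on idempotent semirings}\label{sec:idem}

In this section, $\Semi$ is idempotent. If $A$ and $B$ are finite, we assume nothing else. If one of them is infinite, we assume that the natural order is a complete lattice and that sums are suprema. We further assume that products over index sets of size at most $\max(|A|,|B|)$ extend the finite ones, are invariant under reindexing and regrouping, equal $1$ if all factors do, and satisfy
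\begin{equation}\label{eq:dist}
\prod_{i\in I}\sum_{j\in J_i}s_{i,j}=\sum_{g\in\prod_iJ_i}\ \prod_{i\in I}s_{i,g(i)}.
\end{equation}
These assumptions hold for all universes in completely distributive lattices, such as the finite lattice semirings and $([0,1],\max,\min)$. They hold for countable universes in $\Trop$, $\Vit$ and $\Lukas$, since the $i$-th infimum can be approximated within $\varepsilon/2^i$. They imply that products are monotone, and that \eqref{eq:strat} remains valid for the possibly infinite arenas used below.

\subsection{The weighted game}

The \emph{classical arena} over $A$ has as nodes the \emph{histories} $h=Q_1a'_1\dots Q_da'_d$, where $d\le m$, $Q_i\in\{\exists,\forall\}$ and $a'_i\in A$. The forth children of $h$ are the histories $h\exists a$, and its back children are the histories $h\forall a$. We write $\bar a_h$ for the tuple $\bar aa'_1\dots a'_d$. A strategy for this arena on $\pi_B$ is just a strategy for Duplicator in $G_m$.

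A \emph{weighting} $w$ is a labelling $h\mapsto w(h)$ of the classical arena. We write $\val_\pi(w,\bar c)$ for the value of the labelled arena. The weighting is \emph{$N$-bounded} if every label has at most $N$ elements and, at every node, at most $N$ forth subtrees contain a non-empty label. It is \emph{bounded} if it is $N$-bounded for some $N\in\N$. For finite $A$, every weighting is bounded.

By idempotence, a subtree with only empty labels has value $1$. We may therefore omit such forth subtrees, as well as repeated disjuncts, when forming the characteristic formula $\chi_w$. By induction on $m$, the $N$-bounded weightings then yield only finitely many formulae $\chi_w$, up to the order of conjuncts and disjuncts, and each of them is finite. Thus a bounded weighting has a first-order formula $\chi_w$ of rank at most $m$ with $\pi\sem{\chi_w(\bar c)}=\val_\pi(w,\bar c)$.

On $\pi_A$ itself, Duplicator can copy all moves. The weight of this strategy is
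\[
\pi_A\langle w,\bar a\rangle\coloneqq\prod_h\pi_A\sem{w(h)(\bar a_h)}.
\]

\begin{definition}[Weighted game]
In the one-sided game $\WG^\le_m(\pi_A,\bar a,\pi_B,\bar b)$, Spoiler chooses a bounded weighting $w$ and a threshold $t\in S$ with $\pi_A\langle w,\bar a\rangle\not\le t$. Duplicator chooses a stake $s\not\le t$. Then $m$ rounds are played, starting from the empty history, the tuple $\bar b$ and the stake $s$.

At $(h,\bar e,s)$, Duplicator announces answers $f\colon A\to B$ and $g\colon B\to A$, together with stakes $(s_a)_{a\in A}$ and $(s'_b)_{b\in B}$ such that
\[
s\le\pi_B\sem{w(h)(\bar e)}\cdot\prod_{a\in A}s_a\cdot\prod_{b\in B}s'_b.
\]
Spoiler either picks $a\in A$, which leads to $(h\exists a,\bar ef(a),s_a)$, or picks $b\in B$, which leads to $(h\forall g(b),\bar eb,s'_b)$. Duplicator wins at the final triple $(h,\bar e,s)$ if $s\le\pi_B\sem{w(h)(\bar e)}$. A player who cannot move loses.

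In the game $\WG_m$, Spoiler first decides which interpretation takes the role of $\pi_A$.
\end{definition}

\begin{theorem}\label{thm:idem}
Under the assumptions of this section, the following are equivalent for every $m\in\N$:
\begin{bracketenumerate}
\item Duplicator wins $\WG^\le_m(\pi_A,\bar a,\pi_B,\bar b)$;
\item $\pi_A\langle w,\bar a\rangle\le\pi_B\sem{\chi_w(\bar b)}$ for every bounded weighting $w$;
\item $(\pi_A,\bar a)\preceq_m(\pi_B,\bar b)$.
\end{bracketenumerate}
In particular, $\WG_m$ is sound and complete for $\equiv_m$.
\end{theorem}

The main step is to decompose the value of an arbitrary formula into weightings.

\begin{lemma}\label{lem:decomp}
For every $\phi(x_1,\dots,x_k)$ of rank at most $m$, there is an $N\ge1$ with the following property. For each $\bar a\in A^k$, there is a non-empty set $W(\phi,\bar a)$ of $N$-bounded weightings of depth $m$ such that
\begin{romanenumerate}
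\item $\pi_A\sem{\phi(\bar a)}=\sum_{w\in W(\phi,\bar a)}\pi_A\langle w,\bar a\rangle$, and
\item $\val_{\pi_B}(w,\bar b)\le\pi_B\sem{\phi(\bar b)}$ for all $w\in W(\phi,\bar a)$ and all $\bar b\in B^k$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
We use induction on $\phi$. For a literal, take the weighting that has this literal at the root and is empty elsewhere. For a disjunction, take the union of the two sets.

For $\phi_1\land\phi_2$, take all nodewise multiset unions $w_1+w_2$ with $w_i\in W(\phi_i,\bar a)$. The two bounds add up. The weight of any strategy under $w_1+w_2$ is the product of its weights under $w_1$ and $w_2$. For the copying strategy this gives (i), by distributivity. Together with \eqref{eq:strat}, it also gives $\val_{\pi_B}(w_1+w_2,\bar b)\le\val_{\pi_B}(w_1,\bar b)\cdot\val_{\pi_B}(w_2,\bar b)$, and hence (ii).

For $\exists y\,\psi$, take for each $a\in A$ and each $w'\in W(\psi,\bar aa)$ the weighting $w$ that equals $w'$ on the subtree at $\exists a$ and is empty elsewhere. Then $\pi_A\langle w,\bar a\rangle=\pi_A\langle w',\bar aa\rangle$ and $\val_{\pi_B}(w,\bar b)=\sum_b\val_{\pi_B}(w',\bar bb)$. Both claims follow.

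For $\forall y\,\psi$, take for each family $(w_a)_{a\in A}$ with $w_a\in W(\psi,\bar aa)$ the weighting $w$ that equals $w_a$ on the subtree at $\forall a$ and is empty elsewhere. Then $\pi_A\langle w,\bar a\rangle=\prod_a\pi_A\langle w_a,\bar aa\rangle$, so (i) follows from \eqref{eq:dist}. Since sums are least upper bounds, we also have
\[
\val_{\pi_B}(w,\bar b)=\prod_{b\in B}\sum_{a\in A}\val_{\pi_B}(w_a,\bar bb)\le\prod_{b\in B}\pi_B\sem{\psi(\bar b,b)}.
\]
Neither quantifier step increases the bound $N$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:idem}]
By induction on the number of remaining rounds and monotonicity, Duplicator wins from $(h,\bar e,s)$ if, and only if, $s\le\wt(\sigma)$ for some strategy $\sigma$ that starts at $(h,\bar e)$. So she wins after the opening $(w,t)$ exactly if some strategy has weight $\not\le t$. By \eqref{eq:strat}, this means that $\pi_B\sem{\chi_w(\bar b)}\not\le t$. Therefore (2) implies (1). If (2) fails for $w$, then Spoiler wins with $t=\pi_B\sem{\chi_w(\bar b)}$.

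If (3) holds, then $\pi_A\langle w,\bar a\rangle\le\pi_A\sem{\chi_w(\bar a)}\le\pi_B\sem{\chi_w(\bar b)}$, which is (2). If (2) holds, then \Cref{lem:decomp} gives, for every $\phi$ of rank at most $m$,
\[
\pi_A\sem{\phi(\bar a)}=\sum_{w\in W(\phi,\bar a)}\pi_A\langle w,\bar a\rangle\le\sum_{w\in W(\phi,\bar a)}\pi_B\sem{\chi_w(\bar b)}\le\pi_B\sem{\phi(\bar b)}.\qedhere
\]
\end{proof}

\begin{remark}
On a lattice semiring, a prime ideal $P$ determines the weighting that labels $h$ with all literals whose value at $\bar a_h$ lies outside $P$. For finite $A$, this recovers the characteristic formulae of the homomorphism game.

If both the lattice and the universes are infinite, prime ideals do not suffice, although the full version of \cite{BGM24} states its last theorem without this restriction. Over $([0,1],\max,\min)$, let $\pi_A$ have one element with $R$-value $\frac12-\frac1i$ for each $i\ge3$, and let $\pi_B$ have an additional element with $R$-value $\frac12$. All negated atoms are $0$. Every quantifier-free $\psi(y)$ amounts to $0$, $1$ or $Ry$, so $\pi_A\equiv_1\pi_B$. Yet Spoiler wins the homomorphism game in one move, using the prime ideal $[0,\frac12)$. \Cref{thm:idem} does apply to this semiring.
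\end{remark}

\subsection{The tropical semiring and the transport game}

On $\Trop$, the weight of a strategy is linear in the multiplicities chosen by Spoiler. By duality, Duplicator can counter all weightings at once if she is allowed to split her pebbles. In this subsection, $A$ and $B$ are finite, and $+$, $\cdot$ and $\le$ have their usual meaning on $[0,\infty]$, with $0\cdot\infty=0$. This order is the reverse of the natural order of $\Trop$. For a \emph{mass distribution} $\mu\colon B^\ell\to\mathbb R_{\ge0}$, we put $\mu\sem\phi=\sum_{\bar e\in B^\ell}\mu(\bar e)\cdot\pi_B\sem{\phi(\bar e)}$.

\begin{definition}[Transport game]
The positions of $\TG^\le_m(\pi_A,\bar a,\pi_B,\bar b)$ are pairs $(\bar c,\mu)$ of a tuple $\bar c\in A^\ell$ and a mass distribution on $B^\ell$. The game starts with $\bar a$ and the unit mass on $\bar b$. In each of at most $m$ rounds, Spoiler selects one of two moves.
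\begin{description}
\item[Forth:] Spoiler picks $a\in A$. Duplicator picks $\mu'$ with $\sum_{b\in B}\mu'(\bar eb)=\mu(\bar e)$ for all $\bar e$. The new position is $(\bar ca,\mu')$.
\item[Back:] Duplicator picks $(\mu_a)_{a\in A}$ with $\sum_{a\in A}\mu_a(\bar eb)=\mu(\bar e)$ for all $\bar e$ and $b$. Spoiler picks $a\in A$. The new position is $(\bar ca,\mu_a)$.
\end{description}
Duplicator wins if $\mu\sem L\le\pi_A\sem{L(\bar c)}$ holds for every literal $L$ at every position of the play. In the game $\TG_m$, Spoiler first decides which interpretation takes the role of $\pi_A$.
\end{definition}

\begin{theorem}\label{thm:trop}
For finite $\Trop$-interpretations, Duplicator wins $\TG^\le_m(\pi_A,\bar a,\pi_B,\bar b)$ if, and only if, $(\pi_A,\bar a)\preceq_m(\pi_B,\bar b)$. In particular, $\TG_m$ is sound and complete for $\equiv_m$ on finite interpretations over $\Trop\cong\Vit$.
\end{theorem}
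\begin{proof}
$(\Rightarrow)$: We show by induction on $\phi$ that $\mu\sem\phi\le\pi_A\sem{\phi(\bar c)}$ whenever Duplicator wins from $(\bar c,\mu)$ and the number of remaining rounds is at least the rank of $\phi$. For literals, this is the winning condition. For the connectives, note that $\mu\sem{\phi\land\psi}=\mu\sem\phi+\mu\sem\psi$ and $\mu\sem{\phi\lor\psi}\le\min(\mu\sem\phi,\mu\sem\psi)$.

For $\exists y\,\psi$, let Spoiler play forth with an element $a$ that minimises $\pi_A\sem{\psi(\bar c,a)}$. Duplicator's winning answer $\mu'$ satisfies $\mu\sem{\exists y\,\psi}\le\mu'\sem\psi\le\pi_A\sem{\psi(\bar c,a)}$. For $\forall y\,\psi$, her winning back move satisfies $\mu\sem{\forall y\,\psi}=\sum_a\mu_a\sem\psi\le\sum_a\pi_A\sem{\psi(\bar c,a)}$.

$(\Leftarrow)$: Let $\mathcal I$ be the finite set of pairs $(h,L)$ of a history and a literal for which $\gamma(h,L)\coloneqq\pi_A\sem{L(\bar a_h)}$ is finite. For a strategy $\sigma$ for the classical arena on $\pi_B$, let $\gamma_\sigma(h,L)$ be the sum of $\pi_B\sem{L(\bar e)}$ over all $\bar e$ such that $\sigma$ reaches $(h,\bar e)$. A vector $w\in\N^{\mathcal I}$ of multiplicities is a weighting. Hence \Cref{thm:idem} and \eqref{eq:strat} give
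\begin{equation}\label{eq:minmax}
\min_\sigma\ w\cdot\gamma_\sigma\le w\cdot\gamma\qquad\text{for all }w\in\N^{\mathcal I}.
\end{equation}

Let $\Sigma$ be the set of strategies for which $\gamma_\sigma$ is finite on $\mathcal I$. If all entries of $w$ are positive, then the minimum in \eqref{eq:minmax} is attained in $\Sigma$. In particular, $\Sigma\neq\emptyset$. We claim that the convex hull of $\{\gamma_\sigma-\gamma:\sigma\in\Sigma\}$ meets the non-positive orthant. Otherwise, a separating hyperplane gives a real vector $w\ge0$ with $w\cdot(\gamma_\sigma-\gamma)>0$ for all $\sigma\in\Sigma$. After perturbing and scaling, $w$ has positive integer entries, which contradicts \eqref{eq:minmax}.

So there is a probability distribution on $\Sigma$ under which the expectation of $\gamma_\sigma$ is at most $\gamma$. Let $\mu_h(\bar e)$ be the probability that $\sigma$ reaches $(h,\bar e)$. A strategy that reaches $(h,\bar e)$ has exactly one answer to each $a\in A$ and to each $b\in B$. A strategy that does not reach it reaches none of its successors. Therefore
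\begin{equation}\label{eq:lp}
\sum_{b\in B}\mu_{h\exists a}(\bar eb)=\mu_h(\bar e),\qquad
\sum_{a\in A}\mu_{h\forall a}(\bar eb)=\mu_h(\bar e),\qquad
\mu_h\sem L\le\pi_A\sem{L(\bar a_h)}.
\end{equation}
For $(h,L)\in\mathcal I$, the inequality holds because $\mu_h\sem L$ is the expectation of $\gamma_\sigma(h,L)$. For all other pairs, its right-hand side is $\infty$. Duplicator wins by playing $\mu_h$ after the history $h$.
\end{proof}

\begin{example}
It is shown in \cite{BGM24} that the $\Trop$-interpretations with $R$-values $0,1,1$ and $0,2$, and all negated atoms $\infty$, are $1$-equivalent, although Spoiler wins $G_1$. In $\TG_1$, Duplicator answers every forth move with the element of cost $0$. In a back move, she assigns the two elements of cost $0$ to each other. In one direction, she gives half of the element of cost $2$ to each element of cost $1$. In the other, she gives both elements of cost $1$ to the element of cost $2$.
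\end{example}

\subsection{Deciding \texorpdfstring{$m$}{m}-equivalence}

\begin{corollary}\label{cor:lp}
For fixed $m$ and a fixed vocabulary, $m$-equivalence of finite $\Trop$-interpretations with values in $\mathbb Q_{\geq 0}\cup\{\infty\}$ is decidable in polynomial time.
\end{corollary}
\begin{proof}
Winning strategies in $\TG^\le_m$ correspond to the non-negative solutions of \eqref{eq:lp} that start with the unit mass on $\bar b$. An inequality with right-hand side $\infty$ is dropped. In the remaining ones, a coefficient $\infty$ forces its variable to be $0$. What is left is a linear program with $O((2|A||B|)^m)$ variables and polynomially many constraints.
\end{proof}

\begin{corollary}\label{cor:dec}
On each of $\Bool[X]$, $\Sorb[X]$, $\Sorb^\infty[X]$ and $\N^\infty$, it is decidable whether two given finite interpretations are $m$-equivalent for a given $m$.
\end{corollary}
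\begin{proof}
On a fixed finite tree, a labelling is a vector $w\in\N^{\mathcal I}$, where $\mathcal I$ consists of the pairs of a node and a literal. The weight of a strategy $\sigma$ is $\prod_{\iota\in\mathcal I}P_{\sigma,\iota}^{w_\iota}$, for computable semiring elements $P_{\sigma,\iota}$.

In $\Bool[X]$, identify monomials with their exponent vectors. Then $z$ occurs in $\prod_\iota P_\iota^{w_\iota}$ if, and only if, there are $n_{\iota,p}\in\N$, for $p\in P_\iota$, such that $\sum_pn_{\iota,p}=w_\iota$ for all $\iota$ and $\sum_{\iota,p}n_{\iota,p}\,p=z$. Thus condition (2) of \Cref{thm:idem} is a sentence of Presburger arithmetic. For $\Sorb[X]$, replacing ``$=z$'' by ``$\le z$'' expresses that $z$ is absorbed by the product, and the same conclusion follows. For $\Sorb^\infty[X]$, we additionally encode the exponent $\infty$.

For $\N^\infty$ we use \Cref{thm:all}. There are only finitely many trees and finitely many supports of $w$ to consider, so fix one of each. Each weight is then constantly $0$, constantly $\infty$, or an exponential function of $w$ with positive integer bases. If the weight $\infty$ occurs, then the two values agree exactly if it occurs on both sides. Otherwise, by linear independence of characters, they agree for all $w$ exactly if both sides have the same multiset of exponential functions.
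\end{proof}

\section{Limits of model comparison games}

\subsection{Large arenas are necessary}

One might hope that the classical arena suffices on every semiring. We show that it does not, and that the bound $n^{n^{m-1}}=2^{n^{m-1}\log_2 n}$ of \Cref{thm:all} has the right form.

\begin{theorem}\label{thm:lower}
For all $m\ge2$ and $q\ge3$, there are a semiring and two model-defining interpretations over it, each with $mq$ elements, with the following properties. They are not $m$-equivalent, but they agree on every finite arena of depth $m$ in which all nodes have fewer than $q^{(q-1)q^{m-2}}$ forth children.
\end{theorem}

Let $d=m-1$. The universe is the disjoint union of \emph{sorts} $U_1,\dots,U_d,Y$, each a copy of $\mathbb Z/q\mathbb Z$. Put
\[
D=U_1\times\dots\times U_d,\qquad Z=\{\bar a\in D:a_1+\dots+a_d\ne0\},\qquad \Lambda=Y^Z,
\]
so that $|\Lambda|=q^{(q-1)q^{m-2}}$. For $\bar a\in Z$ and $j\le d$, let $\bar a^j$ be the unique tuple in $D\setminus Z$ that differs from $\bar a$ only in coordinate $j$.

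The vocabulary has an $m$-ary symbol $R_\lambda$ for each $\lambda\in\Lambda$. Let $X$ be a set of indeterminates $p_{\lambda,\bar a,b}$, for $\lambda\in\Lambda$, $\bar a\in D$ and $b\in Y$. The $\N[X]$-interpretation $\pi$ maps $R_\lambda\bar ab$ to $p_{\lambda,\bar a,b}$ and its negation to $0$. It maps all other atoms to $0$ and their negations to $1$. The sentence
\[
\psi=\forall x_1\dots\forall x_d\Big(x_1=x_1\lor\bigwedge_{\lambda\in\Lambda}\exists y\,R_\lambda\bar xy\Big)
\quad\text{has the value}\quad
P=\prod_{\bar a\in D}\Big(1+\prod_{\lambda\in\Lambda}\sum_{b\in Y}p_{\lambda,\bar a,b}\Big).
\]
The \emph{$\bar a$-block} of a monomial is the product of its factors with middle index $\bar a$. It is \emph{complete} if it has exactly one factor $p_{\lambda,\bar a,b}$ for each $\lambda$. The monomials of $P$ are those whose blocks are all empty or complete, and each has coefficient $1$. One of them is
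\[
z=\prod_{\bar a\in Z}\prod_{\lambda\in\Lambda}p_{\lambda,\bar a,\lambda(\bar a)}.
\]

\begin{lemma}\label{lem:wide}
Let $T$ be a finite arena of depth $m$ without free variables. Suppose that $z=rz'$ for monomials $r$ and $z'\neq1$, that $z'$ occurs in $\val_\pi(T)$, and that $r\cdot\val_\pi(T)\le P$ coefficientwise. Then some node of $T$ has at least $|\Lambda|$ forth children.
\end{lemma}
\begin{proof}
The weight of a strategy on $\pi$ is $0$ or a monomial. By \eqref{eq:strat}, there is a strategy $\sigma$ of weight $z'$, and the hypothesis implies the following.
\begin{quote}
$(*)$\quad If $\wt(\sigma')\ne0$, then $r\cdot\wt(\sigma')$ is a monomial of $P$, and no other strategy has the same weight as $\sigma'$.
\end{quote}
Sort-preserving permutations of the universe act on strategies, and rename the indeterminates in their weights accordingly.

Suppose that a strategy of non-zero weight reaches $(u,\bar cc)$, that $c'\neq c$ has the same sort as $c$, and that $\bar c$ contains no element of this sort. The transposition of $c$ and $c'$ maps the part of the strategy from $(u,\bar cc)$ onwards to a strategy from $(u,\bar cc')$. We \emph{transplant} $c$ to $c'$ by using this image as follows.
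\begin{itemize}
\item If $u$ is a forth child, then it is now answered by $c'$, and the image replaces the original part.
\item If $u$ is a back child, then the image replaces the previous response to $c'$, and the original part stays.
\end{itemize}
The new strategy again has non-zero weight, so $(*)$ applies to it.

An indeterminate $p_{\lambda,\bar a,b}$ can only be generated at a terminal position whose tuple is a permutation of $\bar ab$, since it involves $m$ distinct elements. All indeterminates generated at this position have the indices $\bar a$ and $b$.

\emph{Step 1: If $\sigma$ generates $p_{\lambda,\bar a,b}$ at a position, then $b$ is the last element of its tuple, and its node is a forth child.}
Suppose that the last element is $a_j$, and transplant it to the $j$-th entry of $\bar a^j$. The $\bar a^j$-block of $z$ is empty. So this block now consists of the factors $p_{\lambda',\bar a^j,b}$ for which $p_{\lambda',\bar a,b}$ was generated at the original position. It is non-empty. It is not complete, since $\lambda'(\bar a)\ne b$ for some $\lambda'\in\Lambda$. This contradicts $(*)$, so the last element is $b$. If the node were a back child, then transplanting $b$ to some $b'$ would generate both $p_{\lambda,\bar a,b}$ and $p_{\lambda,\bar a,b'}$, again contradicting $(*)$.

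\emph{Step 2: The parent position $(v,\bar c)$ generates the entire $\bar a$-block of $z$.}
By Step 1, $\bar c$ is a permutation of $\bar a$. Let $a_j$ be its last element. All indeterminates generated from $(v,\bar c)$ onwards belong to the $\bar a$-block. After transplanting $a_j$ to the $j$-th entry of $\bar a^j$, their images form the $\bar a^j$-block, which must be complete. This proves the claim. We say that $v$ \emph{serves} $\bar a$.

\emph{Step 3: Every $\bar a\in Z$ is served, and $r=1$.}
By Step 2, both $z'$ and $r$ are products of complete blocks. If $r\ne1$, apply to $\sigma$ a sort-preserving permutation that moves a non-empty block of $z'$ onto a non-empty block of $r$. This contradicts $(*)$.

\emph{Step 4: The path to a serving position consists of back moves.}
Suppose that the path to the position serving $\bar a$ contains a forth move, answered by $a_j$. Since $q\ge3$, some $\bar a'\in Z$ differs from $\bar a$ exactly in coordinate $j$. The $\bar a'$-block of $z$ is not generated below this move, because all tuples there contain $a_j$. Transplanting $a_j$ to $a'_j$ therefore generates a second $\bar a'$-block, contradicting $(*)$.

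\emph{Step 5: There is only one serving node.}
Fix $b_0\in Y$, and let $v$ serve $\bar a$ at $(v,\bar c)$. First transplant to $b_0$ every other answer at $(v,\bar c)$ that generates an indeterminate. Then, for $\ell=d,\dots,1$ in turn, transplant the $\ell$-th element of $\bar c$ to all other elements of its sort. By Step 4 these are back moves, so the originals stay in place. In the resulting strategy $\sigma_v$, the children of $v$ generate
\[
z^*=\prod_{\bar a'\in D}\prod_{\lambda\in\Lambda}p_{\lambda,\bar a',b_0}.
\]
No proper multiple of $z^*$ occurs in $P$. Hence $\wt(\sigma_v)=z^*$, and no other node generates an indeterminate in $\sigma_v$. A second serving node $v'$ would give a different strategy $\sigma_{v'}$ of the same weight, contradicting $(*)$.

So a single node $v$ serves all of $Z$. By Step 1, for every $\lambda$, an atom with symbol $R_\lambda$ occurs in the label of a forth child of $v$. Suppose that atoms with symbols $R_\lambda$ and $R_{\lambda'}$ occur in the label of the same forth child $u$. For each $\bar a\in Z$, the strategy $\sigma$ answers $u$ at the position serving $\bar a$ by some element $b$. Both atoms are non-zero there, so they generate $p_{\lambda,\bar a,b}$ and $p_{\lambda',\bar a,b}$. Thus $\lambda(\bar a)=b=\lambda'(\bar a)$ for all $\bar a\in Z$, that is, $\lambda=\lambda'$. It follows that $|I_v|\ge|\Lambda|$.
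\end{proof}

\begin{proof}[Proof of \Cref{thm:lower}]
Call a finite arena of depth $m$ \emph{narrow} if all its nodes have fewer than $|\Lambda|$ forth children. Let $\pi'$ be the copy of $\pi$ over a set $X'$ of primed indeterminates. Let $\sim$ be the least congruence on $\N[X\cup X']$ with $\val_\pi(T)\sim\val_{\pi'}(T)$ for all narrow $T$. Two polynomials are congruent if, and only if, they are connected by a sequence of steps
\[
Q+r\cdot\val_\pi(T)\ \longleftrightarrow\ Q+r\cdot\val_{\pi'}(T),
\]
where $Q$ is a polynomial, $r$ is a monomial and $T$ is narrow.

These steps preserve the sum of all coefficients. Hence the class of $0$ is $\{0\}$, and $s+t+t'\sim s$ implies $t=t'=0$. So the quotient is a naturally ordered semiring, and the images of $\pi$ and $\pi'$ in it are model-defining. They agree on all narrow arenas. To see that $\psi$ separates them, we show that every polynomial congruent to $P$ contains $z$. This suffices, since $\pi'\sem\psi$ does not contain $z$.

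Consider a step that starts from a polynomial $F\sim P$ containing $z$. Erasing all primes is invariant under steps, so it maps $F$ to $P$. If $z$ occurs in $Q$, then it survives the step. Otherwise $z=rz'$, where $z'$ occurs in the arena value that is being replaced. If $z'=1$, then $z$ survives because $\val_\pi(T)$ and $\val_{\pi'}(T)$ have the same constant term. If $z'\neq1$, then the replaced value is $\val_\pi(T)$, as $z$ has no primes. Erasing primes now gives $r\cdot\val_\pi(T)\le P$. By \Cref{lem:wide}, $T$ is not narrow, a contradiction.
\end{proof}

\subsection{No finite game works on all semirings}

The arena game leaves Spoiler infinitely many labellings. We finally show that it cannot be replaced by any game whose winner is computable from the interpretations and the semiring operations.

\begin{theorem}\label{thm:undec}
There is an idempotent semiring, generated by one element and with computable operations, on which $\equiv_1$ is undecidable. This holds even for model-defining interpretations with three elements and one unary predicate.
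\end{theorem}
\begin{proof}
View the elements of $\Bool[x]$ as finite subsets of $\N$, with union as addition and sumset as multiplication. Call a set \emph{small} if it has at most two elements, or if it has the form $\{c,\,c+k,\,c+(3e+2)k\}$, where $k,e\ge1$ and the $e$-th Turing machine halts on empty input within $k$ steps. This property is decidable. The other sets are closed under supersets and translations, so identifying all of them with a single element $\top$ is a congruence. Let $\Semi$ be the quotient.

For $e\ge1$, let $\pi_A$ have the $R$-values $x^{e+1},x^{e+2},x^{4e+3}$, and let $\pi_B$ have the $R$-values $x,x^{3e+2},x^{3e+3}$. All negated atoms are $0$. In both interpretations, a quantifier-free formula $\psi(y)$ evaluates to $p(Ry)$, for the same polynomial $p$ with Boolean coefficients.

Consider $\forall y\,\psi$. If $p=0$, both values are $0$. If $p$ is a single power with exponent $k$, both values are $x^{(6e+6)k}$. Otherwise, each value is the sumset of three sets with at least two elements. Such a sumset has at least four elements, so both values are $\top$.

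The value of $\exists y\,\psi$ is a sum of values of sentences $\exists y\,(Ry)^k$, where $(Ry)^k$ is a $k$-fold conjunction. For $k=0$, both values are $1$. For $k\ge1$, the value in $\pi_B$ is a translate of $\{0,(3e+1)k,(3e+2)k\}$, which is never small. The value in $\pi_A$ is a translate of $\{0,k,(3e+2)k\}$, which is small exactly if machine $e$ halts within $k$ steps.

Every sentence of rank $1$ is built from the sentences just considered and constants by $\land$ and $\lor$. So $\pi_A\equiv_1\pi_B$ if, and only if, machine $e$ does not halt.
\end{proof}

\section{Conclusion}

Sound and complete model comparison games exist on all semirings, and the algebraic properties of the semiring determine how much Spoiler has to choose in advance. In general he needs an arena with exponentially many forth moves. Idempotence brings the arena down to that of the classical game, and on the tropical semiring linear duality removes the labelling too.

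Some questions remain open. Our upper and lower bounds on the number of forth moves differ by a factor in the exponent that depends on $m$, and we have no matching lower bound for back moves. For infinite universes, \Cref{thm:all} gives no bound on the arenas, and we have not extended the transport game to that setting. Finally, the procedures of \Cref{cor:dec} are far from efficient, and the complexity of $m$-equivalence on the provenance semirings is still to be determined.

\end{document}
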